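\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fS}{\mathfrak S}

\begin{document}

\title{Prime Graphs and Quantum Isomorphisms of Graph Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the quantum automorphism group of every connected graph from its prime factors under the Cartesian product. We do the same for the strong and direct products under the classical hypotheses. Following Li, we regard a product as a rectangle with a graph on each of its partitions. We show that quantum isomorphisms preserve the rectangle of the prime factorization, and then find all quantum isomorphisms of rectangles. It follows that prime factorization is unique up to quantum isomorphism for all three products. We also show that the three-dimensional Weisfeiler--Leman algorithm recognizes Cartesian primality, and that three is best possible.
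\end{abstract}

\maketitle

\section{Introduction}

Sabidussi~\cite{sab} and Vizing~\cite{viz} proved that a connected graph is a Cartesian product of prime graphs (Definition~\ref{dfn-prod}) in only one way, and its automorphisms are known to permute the prime factors. The strong and direct products obey similar theorems~\cite{mck,hik}. We ask what becomes of these theorems for quantum isomorphisms (Definition~\ref{dfn-qiso}), the noncommutative symmetries that make up the quantum automorphism group $\Qut(G)$. By a theorem of Man\v cinska and Roberson~\cite{mr}, two graphs are quantum isomorphic exactly when every planar graph has equally many homomorphisms to both.

The problem of computing $\Qut$ of a product goes back to Banica and Bichon~\cite{bb}. They proved that $\Qut(G\cp H)=\Qut(G)\times\Qut(H)$ for connected regular graphs, provided that no nonzero difference of eigenvalues of $G$ is a difference of eigenvalues of $H$. They gave a similar criterion for the direct product. Banica, Bichon and Collins~\cite{bbc} showed that $\Qut(K_2^m)$ is the twisted orthogonal group $O_m^{-1}$, so the classical theorem cannot carry over unchanged. Gromada~\cite{gro} computed $\Qut(K_n^k)$ for $n\ge3$. For the lexicographic product, the quantum analogue of the classical theorem was proved in~\cite{cha,lex}. To our knowledge the problem has remained open for the three standard products, including the question whether a prime graph can be quantum isomorphic to a composite one. The usual descriptions of the prime factors compare pairs of edges, and quantum isomorphisms need not respect such relations.

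We solve the problem in Theorem~\ref{thm-main}. In particular, if $P_1,\dots,P_t$ are prime graphs other than $K_2$, no two of them quantum isomorphic, then
\begin{equation}\label{eq-intro}
\Qut(K_2^m\cp P_1^{k_1}\cp\cdots\cp P_t^{k_t})
=O_m^{-1}\times\Qut(P_1)^{\fS_{k_1}}\times\cdots\times\Qut(P_t)^{\fS_{k_t}},
\end{equation}
where the factors after the first are exponentiation groups (Definition~\ref{dfn-exp}). We also get an exact criterion for $\Qut(G\cp H)=\Qut(G)\times\Qut(H)$ (Corollary~\ref{cor-coprime}) and unique factorization up to quantum isomorphism (Theorem~\ref{thm-uf}).

Our starting point is Li's enumeration of prime graphs~\cite{li}. There a connected graph is treated as a rectangle of Maia and M\'endez~\cite{mm} with a prime graph on the blocks of each partition, and the exponentiation group accounts for its symmetries. We handle these two layers separately. We first construct the rectangle by operations that every quantum isomorphism respects (Theorem~\ref{thm-rect}). We then describe the quantum isomorphisms of a bare rectangle (Theorem~\ref{thm-qrect}), and finally put the graphs back on the blocks. The first step also improves a theorem of Cai, Guo, Gavrilyuk and Ponomarenko~\cite{cggp}: the Weisfeiler--Leman dimension needed to recognize the number of Cartesian factors drops from their bound $6$ to the optimal value $3$ (Corollary~\ref{cor-wl}).

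Direct products of bipartite graphs are not treated here.

\subsection{Introduction to Quantum Isomorphisms}

Graphs are finite and undirected, and $A_G$ is the adjacency matrix of $G$. Loops occur only in connection with the direct product.

\begin{dfn}\label{dfn-qiso}
Let $X$ and $Y$ be finite sets and $\cA$ a nonzero unital $C^*$-algebra. A \emph{magic unitary} from $X$ to $Y$ is a matrix $u=(u_{xy})$ of projections in $\cA$ whose rows and columns all have sum $1$. It is a \emph{quantum isomorphism} from $G$ to $H$ if $X=V(G)$, $Y=V(H)$ and $A_Gu=uA_H$; see~\cite{amr,lmr}.

We write $\cO(G,H)$ for the universal $C^*$-algebra generated by the entries of a quantum isomorphism, which is zero if there is none. The \emph{quantum automorphism group} $\Qut(G)$ of Banica~\cite{ban} is $\cO(G,G)$ with the coproduct $u_{xy}\mapsto\sum_z u_{xz}\otimes u_{zy}$. The graph $G$ has \emph{no quantum symmetry} if $\cO(G,G)$ is commutative.
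\end{dfn}

Projections with sum $1$ are mutually orthogonal, so a magic unitary is unitary. Summing all its entries gives $|X|=|Y|$. The characters of $\cO(G,H)$ are the isomorphisms from $G$ to $H$. Tensor products of $C^*$-algebras are always maximal.

A \emph{kernel} on $X$ is a real matrix indexed by $X$. We write $I$ for the identity, $J$ for the matrix of ones, $\circ$ for the entrywise product, and $[M=c]$ for the zero-one kernel marking the entries equal to $c$. The \emph{bridge} of five kernels is
\[
B(M_1,\dots,M_5)(y,z)=\sum_{v,w}M_1(y,v)M_2(y,w)M_3(v,w)M_4(v,z)M_5(w,z).
\]

\begin{dfn}\label{dfn-corr}
A \emph{correspondence} is a relation $\sim$ between kernels on $X$ and kernels on $Y$ such that:

i) $I\sim I$, and if $M\sim M'$ then $M=0$ if and only if $M'=0$;

ii) $\sim$ is preserved by transposition, matrix multiplication, bridges, and the entrywise application of any real function of finitely many variables.
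\end{dfn}

Corresponding kernels therefore take the same set of values. The next lemma is known: see~\cite{lmr} for products and entrywise operations, and~\cite{mr} for general planar operations.

\begin{lem}\label{lem-corr}
Let $u$ be a magic unitary. Then $Mu=uM'$ if and only if $u_{xy}u_{x'y'}=0$ whenever $M(x,x')\ne M'(y,y')$. The relation $Mu=uM'$ is a correspondence.
\end{lem}

\begin{proof}
We have
\[
u_{xy}(Mu-uM')_{xy'}u_{x'y'}=\bigl(M(x,x')-M'(y,y')\bigr)u_{xy}u_{x'y'},
\]
and summing the left side over $y$ and $x'$ gives $(Mu-uM')_{xy'}$. This proves the first statement, which settles transposition and entrywise functions. Products and condition i) are clear.

For bridges, let $u^{(2)}$ have entries $u_{xy}u_{x'y'}$, and let $\Delta$ send a basis vector $e_x$ to $e_x\otimes e_x$. Then $\Delta u=u^{(2)}\Delta$ and $\Delta^Tu^{(2)}=u\Delta^T$. If $M\sim M'$ and $N\sim N'$, then $u^{(2)}$ intertwines $M\otimes N$ with $M'\otimes N'$. By the first statement it also intertwines the diagonal matrices $\diag(M)$ and $\diag(M')$ indexed by pairs. Now use
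$B=\Delta^T(M_1\otimes M_2)\diag(M_3)(M_4\otimes M_5)\Delta$.
\end{proof}

\section{Rectangles of Prime Graphs}

\subsection{Products of Graphs}

\begin{dfn}\label{dfn-prod}
The \emph{Cartesian product} $G\cp H$ has adjacency matrix $A_G\otimes I+I\otimes A_H$, and the \emph{direct product} $G\times H$ has adjacency matrix $A_G\otimes A_H$. A graph with more than one vertex is \emph{prime} for a given product if it is not the product of two such graphs. Two vertices are \emph{twins} if their rows in $A_G$ are equal, and $G$ is \emph{thin} if it has no distinct twins.
\end{dfn}

The \emph{strong product} is the direct product of graphs with a loop at every vertex. The factors of such a graph again have all loops, and adding all loops does not change quantum isomorphisms. Hence our results on the direct product include the strong product of connected graphs.

\begin{dfn}
A \emph{rectangle} on $V$ is an identification $V=V_1\times\cdots\times V_k$ with all $|V_i|\ge2$. As in~\cite{mm}, only the $k$ partitions of $V$ given by the coordinates matter, and we ignore their order. A rectangle \emph{refines} those obtained from it by grouping coordinates. A pair of points has \emph{direction} $i$ if the points differ in coordinate $i$ only. The \emph{Hamming graph} of the rectangle joins all pairs that have a direction.

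A function $h$ on $V$ is \emph{additive} if $h(y)=\sum_ih_i(y_i)$, and a kernel $\varphi$ is \emph{additive} if $\varphi(y,z)=\sum_i\varphi_i(y_i,z_i)$. A kernel is \emph{separating} if no two of its rows differ by a constant.
\end{dfn}

We describe both products by additive kernels. In the \emph{Cartesian case}, $G$ is connected, and the list $\Phi(G)$ consists of its distance matrix. In the \emph{direct case}, $G$ is connected, nonbipartite and thin. Then $A=A_G$ is primitive, so we can choose $k$ such that $A^k$ and $A^{k+1}$ have positive entries, and $\Phi(G)$ consists of their entrywise logarithms.

\begin{lem}\label{lem-phi}
In both cases the kernels of $\Phi(G)$ are symmetric and the first is separating. They are additive over a rectangle if and only if $G$ is a product over that rectangle. If $A_G\sim A_H$ for a correspondence, then $\Phi(G)\sim\Phi(H)$, the same $k$ being used for both graphs.
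\end{lem}

\begin{proof}
The distance $d(y,z)$ is the number of $t\ge0$ with $(I+A)^t(y,z)=0$. This gives the last statement in the Cartesian case, and in the direct case it is immediate.

The function $d(y,\cdot)-d(z,\cdot)$ takes the values $\pm d(y,z)$, so $d$ is separating. Distances add in a Cartesian product. Conversely, let $d=\sum d_i$. Each $d_i$ is constant on the diagonal, and we may take it to be zero there. Its other values are distances in $G$, hence positive integers. So $d(y,z)=1$ exactly when $(y,z)$ has a direction $i$ and $d_i(y_i,z_i)=1$.

In the direct case, suppose that rows $y$ and $z$ of $A^k$ are proportional. Since $A$ is symmetric, $A$ and $A^k$ have the same null space, so these rows of $A$ are proportional, hence equal. Thus $y=z$. If $A=\bigotimes A_i$, the logarithms are additive. Conversely, if they are additive, then $A^k=\bigotimes B_i$ and $A^{k+1}=\bigotimes C_i$. With Moore--Penrose inverses,
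\[
A=A^{k+1}(A^k)^+=\bigotimes C_iB_i^+ .
\]
Choose an entry $A(y,z)=1$ and rescale the factors to matrices $A_i$ with $A_i(y_i,z_i)=1$. Every entry of $A_i$ is then an entry of $A$. As $A^T=A$, the zero-one matrix $A_i^T$ is a multiple of $A_i$, so $A_i$ is symmetric.
\end{proof}

\begin{lem}\label{lem-add}
A symmetric kernel $\varphi$ is additive if its rows and its diagonal are additive functions.
\end{lem}

\begin{proof}
Fix $o\in V$, and let $y^i$ be $o$ with its $i$th coordinate replaced by $y_i$. Subtracting the additive kernel $\varphi(y,o)+\varphi(o,z)-\varphi(o,o)$, we may assume that row $o$ is zero. Then $\varphi(y,z)=\sum_{i,j}\varphi(y^i,z^j)$. If $x$ agrees with $o$ outside two coordinates $i\ne j$, this gives
\[
\varphi(x,x)=\varphi(x^i,x^i)+\varphi(x^j,x^j)+2\varphi(x^i,x^j).
\]
The diagonal is additive, so the last term vanishes. Hence only the terms with $i=j$ remain.
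\end{proof}

\subsection{Hamming Graphs}

Let $S$ be a connected graph with distance $d$. Let $C(y,z)$ be the set of neighbors of $y$ that are nearer to $z$ than $y$ is, and let $L(y,z)$ be the set of those at the same distance from $z$ as $y$. We define three kernels:
\begin{align*}
D_1(y,z)&=|C(y,z)|-d(y,z),\\
D_2(y,z)&=\#\{(v,w)\in C(y,z)^2: v\text{ is adjacent to }w\},\\
D_3(y,z)&=|L(y,z)|-\#\{(v,w)\in L(y,z)\times C(y,z): v\text{ is adjacent to }w\}.
\end{align*}
The following is a characterization of the kind given by Mulder~\cite{mul} and Mollard~\cite{mol}. We include a proof of the form we need.

\begin{lem}\label{lem-ham}
If $D_1=D_2=D_3=0$, then $S$ is the Hamming graph of a rectangle.
\end{lem}

\begin{proof}
Two vertices at distance $2$ have exactly two common neighbors, and these are nonadjacent. So every edge lies in a unique maximal clique, which we call a \emph{line}. A vertex adjacent to two points of a line lies on it. Two edges at $y$ on different lines lie in a unique induced square.

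A vertex $v\in L(y,z)$ has at most one neighbor in $C(y,z)$, since such neighbors lie on the line $yv$ and $D_2=0$. As $D_3=0$, it has exactly one. Hence every line has a unique point nearest to $z$, the \emph{gate} of $z$. Since $D_1=0$,
\begin{equation}\label{eq-gate}
d(y,z)=\#\{\text{lines through $y$ on which the gate of $z$ is not $y$}\}.
\end{equation}
We need three facts.

(a) \emph{If $d(y,z)=k$ and $v,w\in C(y,z)$ are distinct, then the fourth vertex of the square on $v,y,w$ has distance $k-2$ from $z$.} Each $t\in C(v,z)$ has a common neighbor $w(t)\ne v$ with $y$, and $w(t)\in C(y,z)$. The map $t\mapsto w(t)$ is injective, because $t$ is the fourth vertex of the square on $v,y,w(t)$. Both $C(v,z)$ and $C(y,z)\setminus\{v\}$ have $k-1$ elements, so the map is onto the latter set.

(b) \emph{If $yvv'y'$ is an induced square and $w$ is a third point of the line $yy'$, then the fourth vertex of the square on $v,y,w$ lies on the line $vv'$.} Indeed $d(w,v)=d(w,v')=2$. So the gate of $w$ on the line $vv'$ is a common neighbor of $v$ and $w$, and it is not $y$.

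(c) \emph{If $yvv'y'$ is an induced square and $d(v,z)<d(y,z)$, then $d(v',z)<d(y',z)$.} Let $k=d(y,z)$. The claim is clear if $d(y',z)=k+1$. Otherwise the gate $w$ of $z$ on the line $yy'$ has distance $k-1$ from $z$. By (a), the fourth vertex $w'$ of the square on $v,y,w$ has distance $k-2$ from $z$. If $w=y'$, then $w'=v'$ and we are done. If not, then $d(y',z)=k$, and (b) gives $d(v',z)\le k-1$.

For a line $\ell$, let $\pi_\ell$ be the partition of the vertices according to their gates on $\ell$. If $y,v\in\ell$ are distinct, the block of $v$ is $\{z:d(v,z)<d(y,z)\}$. Let $y'\notin\ell$ be a neighbor of $y$. For each $v\in\ell\setminus\{y\}$, complete the square $yvv'y'$. By (b), with $v$ and $y'$ exchanged, the points $v'$ lie on one line $\ell'$ through $y'$. Exchanging $y$ and $y'$ gives the inverse map, so $v\mapsto v'$ is a bijection onto $\ell'\setminus\{y'\}$. Applying (c) in both directions, we get $\pi_\ell=\pi_{\ell'}$.

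By connectedness, the lines through any vertex give the same set of partitions $\pi_1,\dots,\pi_k$. A line $\ell$ through $y$ meets every block of $\pi_\ell$ once, and it lies in a single block of $\pi_{\ell''}$ for each other line $\ell''$ through $y$. So distinct lines through $y$ give distinct partitions, and the map from vertices to $k$-tuples of blocks is onto. By~\eqref{eq-gate}, it carries $d$ to the Hamming distance.
\end{proof}

\subsection{Construction of the Finest Rectangle}

\begin{thm}\label{thm-rect}
\emph{(Invariance of the Finest Rectangle)}
Let $\Phi$ be a finite list of symmetric kernels on $V$, the first of them separating, where $|V|\ge2$. Among the rectangles over which $\Phi$ is additive, there is one that refines all the others. If $\Phi'$ is another such list and $\Phi\sim\Phi'$ termwise for a correspondence, then the Hamming graphs of the two finest rectangles correspond.
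\end{thm}

\begin{rem}[Plan of the Proof]
Call a rectangle \emph{good} if $\Phi$ is additive over it. Call a graph on $V$ \emph{admissible} if it is connected and is a Cartesian product over every good rectangle. We begin with one admissible graph, which plays the part of the Cartesian skeleton in~\cite{hik}. We then add edges, keeping the graph admissible, until it becomes a Hamming graph. Graphs are identified with their adjacency matrices.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-rect}]
\emph{The first graph.} Let $\varphi$ be the first kernel, and let $q(y,z)$ be the variance of $\varphi(y,w)-\varphi(z,w)$ for a uniformly random $w\in V$. It is positive for $y\ne z$. Join distinct points $y,z$ unless
\begin{equation}\label{eq-between}
q(y,w)+q(w,z)\le q(y,z)\quad\text{for some }w\notin\{y,z\}.
\end{equation}
This graph is connected, by induction on the value of $q$.

Over a good rectangle the coordinates of $w$ are independent, so $q=\sum q_i$, where $q_i$ is zero on the diagonal and positive elsewhere. If $y$ and $z$ differ in two or more coordinates, then mixing their coordinates gives a point $w$ satisfying~\eqref{eq-between}. If $(y,z)$ has direction $i$, the left side of~\eqref{eq-between} is
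\[
q_i(y_i,w_i)+q_i(w_i,z_i)+2\sum_{l\ne i}q_l(y_l,w_l).
\]
So~\eqref{eq-between} holds exactly when the same condition holds for $q_i$, $y_i$ and $z_i$. Hence the graph is admissible.

\emph{Adding edges.} Let $S$ be admissible. For each $\varphi\in\Phi$, consider the two kernels $\psi(y,z)=\varphi(y,z)$ and $\psi(y,z)=\varphi(z,z)$. Put $\bar\psi(y,z)=\psi(y,z)-\psi(y,y)$ and
\[
D_\psi(y,z)=\bar\psi(y,z)-\sum_{v\in C(y,z)}\bar\psi(y,v).
\]
We call $D_1,D_2,D_3$ and the $D_\psi$ the \emph{defects} of $S$. They all vanish on pairs at distance at most $1$.

Each defect is additive over every good rectangle. Indeed, write $S$ as the product of graphs $S_i$. A neighbor $v$ of $y$ in direction $i$ lies in $C(y,z)$ or $L(y,z)$ exactly when $v_i$ lies in the corresponding set for $y_i,z_i$ in $S_i$. Adjacent neighbors of $y$ have the same direction, and $\bar\psi(y,v)$ depends only on $y_i$ and $v_i$. So each defect is the sum of the corresponding defects of the $S_i$.

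Suppose that some defect is nonzero, and let $r\ge2$ be the least distance at which this happens. Add to $S$ every pair $\{y,z\}$ at distance $r$ for which some defect is nonzero at $(y,z)$ or at $(z,y)$. Over a good rectangle, such a pair has a direction $i$. Otherwise we could mix coordinates to write each defect as $D(y,z)=D(y,w)+D(w,z)$ with both distances less than $r$. Moreover, whether a pair of direction $i$ is added depends only on $y_i$ and $z_i$. So the new graph is admissible.

\emph{The last graph.} After finitely many steps we reach an admissible graph $S$ with no nonzero defect. By Lemma~\ref{lem-ham}, it is the Hamming graph of a rectangle $R$. Here $C(y,z)$ consists of the points obtained from $y$ by changing one coordinate to that of $z$. So the equations $D_\psi=0$ say that the rows and the diagonal of each $\varphi\in\Phi$ are additive over $R$. By Lemma~\ref{lem-add}, $R$ is good.

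Let $R'$ be any good rectangle, so that $S$ is also a Cartesian product over $R'$. In a Cartesian product, the sides of a triangle have the same direction, and so do opposite sides of an induced square. Hence all edges with a given $R$-direction have the same $R'$-direction. This divides the coordinates of $R$ into groups, one for each coordinate $j$ of $R'$. Two points agree in coordinate $j$ exactly when some path joining them has no edge of $R'$-direction $j$, that is, when they agree in all coordinates of group $j$. Thus $R$ refines $R'$.

\emph{Invariance.} Put $K=\varphi(I-J/|V|)\varphi^T/|V|$ for the first kernel $\varphi$. Then
\[
q=(K\circ I)J+J(K\circ I)-2K.
\]
The number of points $w$ in~\eqref{eq-between} is $\sum_{s,t}[q\ge s+t]\circ([q=s][q=t])$, summed over the positive values $s,t$ of $q$. The distance $d$ is obtained from $S$ as in Lemma~\ref{lem-phi}. The kernels $\psi$ are $\varphi$ and $J(\varphi\circ I)$, and $\bar\psi=\psi-(\psi\circ I)J$. With $T_k=[d=k]$, the defects on pairs at distance $k$ agree with
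\begin{gather*}
ST_{k-1}-kJ,\qquad B(S,S,S,T_{k-1},T_{k-1}),\\
ST_k-B(S,S,S,T_k,T_{k-1}),\qquad \bar\psi-(S\circ\bar\psi)T_{k-1}.
\end{gather*}
So the whole construction uses only the operations of Definition~\ref{dfn-corr}. Since corresponding kernels take the same values, the constructions for $\Phi$ and $\Phi'$ use the same parameters and stop together. Their graphs correspond at every step.
\end{proof}

For $\Phi=\Phi(G)$, Lemma~\ref{lem-phi} shows that the finest rectangle is the rectangle of the prime factorization of $G$.

\begin{cor}\label{cor-wl}
If the three-dimensional Weisfeiler--Leman algorithm does not distinguish two connected graphs, then for every $n$ they have the same number of Cartesian prime factors with $n$ vertices. This fails in dimension two.
\end{cor}

\begin{proof}
By~\cite{cfi}, the two graphs satisfy the same sentences of counting logic with four variables. Say that two pairs of vertices have the same \emph{type} if they satisfy the same formulas of this logic. The same types occur in both graphs. Write $M\sim M'$ if $M(x,x')=M'(y,y')$ whenever $(x,x')$ and $(y,y')$ have the same type.

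Four variables suffice to express the number of $(v,w)$ for which the five pairs in a bridge have prescribed types, and likewise for matrix products. So $\sim$ is a correspondence, and the Hamming graphs of the prime factorizations correspond. In such a graph, the edges lying in exactly $n-2$ triangles form a regular subgraph of degree $n-1$ times the number of factors with $n$ vertices. This proves the first statement.

The Shrikhande graph and $K_4\cp K_4$ are strongly regular with the same parameters, so dimension two does not distinguish them. The former is prime, because its vertex neighborhoods are connected.
\end{proof}

\section{Quantum Isomorphisms of Products}

\subsection{Quantum Isomorphisms of Rectangles}

Let $X=\prod_{i\in\cI}X_i$ and $Y=\prod_{j\in\cJ}Y_j$ be rectangles. Let $\cI_1$ and $\cJ_1$ index the coordinates with at least three elements. We collect the remaining coordinates into sets $X_0$ and $Y_0$, which are single points if there are none, and write $x_0$ and $y_0$ for the components in them. The next theorem extends Gromada's result on $K_n^k$~\cite{gro} to coordinates of unequal sizes.

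\begin{thm}\label{thm-qrect}
\emph{(Quantum Isomorphisms of Rectangles)}
Let $u$ be a quantum isomorphism between the Hamming graphs of $X$ and $Y$ whose entries generate $\cA$. There are central projections $e_\sigma\in\cA$ with sum $1$, indexed by the bijections $\sigma:\cI_1\to\cJ_1$, such that whenever $e_\sigma\ne0$,
\begin{equation}\label{eq-split}
e_\sigma u_{xy}=w^0_{x_0y_0}\prod_{i\in\cI_1}w^i_{x_iy_{\sigma(i)}}.
\end{equation}
Here $w^0$ and the $w^i$ are magic unitaries over $e_\sigma\cA$, from $X_0$ to $Y_0$ and from $X_i$ to $Y_{\sigma(i)}$, and entries of different ones commute.
\end{thm}

\begin{rem}[Notation]\label{rem-not}
A function $h$ on $X$, with scalar values or values in $\cA$, is uniquely a sum of components $h_T$ for $T\subseteq\cI$. Here $h_T$ depends only on the coordinates in $T$ and has mean zero in each of them. We call $|T|$ the \emph{level} of $h_T$. Let $N_n$ multiply $h_T$ by the number of $i\in T$ with $|X_i|=n$. Then $nN_n$ is the Laplacian of the graph formed by the edges that lie in exactly $n-2$ triangles. By Lemma~\ref{lem-corr}, $u$ intertwines the operators $N_n$ of $X$ and $Y$.

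Put $\alpha(h)(y)=\sum_xh(x)u_{xy}$. This is a unital $*$-homomorphism from scalar functions on $X$ to $\cA$-valued functions on $Y$. It commutes with every $N_n$, so it preserves levels.

For $p\in X_i$, where $|X_i|=n$, let $\chi_p$ be the indicator function of $x_i=p$, and put $f_p=\chi_p-1/n$. Then
\begin{equation}\label{eq-F}
\alpha(f_p)(y)=\sum_{j\in\cJ}F_{p,y_j},
\end{equation}
where the $F_{pq}$ are self-adjoint, have sum zero over $q\in Y_j$, and vanish for $q\in Y_j$ unless $|Y_j|=n$. When $|Y_j|=n$, averaging gives
\begin{equation}\label{eq-sym}
F_{pq}=\frac n{|X|}\sum_{x_i=p,\;y_j=q}u_{xy}-\frac1n .
\end{equation}
This expression is symmetric in $X$ and $Y$, so each statement about $F$ remains true with the two sides exchanged. Finally, $u_{xy}=\prod_i\alpha(\chi_{x_i})(y)$, so the $F_{pq}$ generate $\cA$ as a unital $C^*$-algebra.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-qrect}]
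We first consider the coordinates of one size $n\ge3$. Put $\lambda=1-2/n\ne0$ and $\kappa=(n-1)/n^2$, so that $f_p^2=\lambda f_p+\kappa$. Apply $\alpha$ and compare components of level one. We find that $F_{pq}^2-\lambda F_{pq}$ does not depend on $q\in Y_j$. By symmetry it does not depend on $p\in X_i$ either, so we may write
\begin{equation}\label{eq-e}
F_{pq}^2=\lambda F_{pq}+\kappa e_{ij}.
\end{equation}
The components of level zero give $\sum_je_{ij}=1$, and by symmetry $\sum_ie_{ij}=1$.

Let $p\in X_i$ and $p'\in X_{i'}$ with $i\ne i'$. Since $f_pf_{p'}$ has level two, $\alpha(f_p)\alpha(f_{p'})$ has no component of level one. Hence $c=F_{pq}F_{p'q}$ does not depend on $q\in Y_j$. Multiplying~\eqref{eq-e} on the right by $F_{p'q}$ gives
\[
F_{pq}\,c=\lambda c+\kappa e_{ij}F_{p'q}.
\]
Averaging over $q\in Y_j$ gives $c=0$, and therefore $e_{ij}F_{p'q}=0$. By~\eqref{eq-e} it follows that $e_{ij}e_{i'j}=0$. So $(e_{ij})$ is a magic unitary, and $F_{pq}=e_{ij}F_{pq}=F_{pq}e_{ij}$ for $p\in X_i$ and $q\in Y_j$.

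Now let $p\in X_i$ and $p'\in X_{i'}$ with $i\ne i'$, where the sizes are arbitrary. Let $q\in Y_j$ and $q'\in Y_{j'}$ with $j\ne j'$. The functions $\alpha(f_p)$ and $\alpha(f_{p'})$ commute, and the $\{j,j'\}$-component of their commutator gives
\begin{equation}\label{eq-comm}
[F_{pq},F_{p'q'}]+[F_{pq'},F_{p'q}]=0.
\end{equation}
If $|X_i|=|Y_j|\ne|X_{i'}|=|Y_{j'}|$, the second term is zero. So the elements $F_{pq}$ belonging to different sizes commute.

If all four sizes equal $n\ge3$, write $a=F_{pq}$, $b=F_{p'q'}$ and $e=e_{ij}$. Then $ea=ae=a$, while $e$ annihilates $F_{pq'}$ and $F_{p'q}$ on both sides. Multiplying~\eqref{eq-comm} by $e$ on the left and on the right gives $ab=eba$ and $abe=ba$. Hence
\begin{equation}\label{eq-corner}
ba=abe=e(abe)=eba=ab.
\end{equation}

By~\eqref{eq-e}, $e_{ij}$ is a polynomial in $F_{pq}$. So it commutes with the generators of other sizes, and with those that share neither of its indices. It acts as $1$ on the generators that share both indices, and as $0$ on those that share just one. Thus $e_{ij}$ is central.

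Put $e_{ij}=0$ when the sizes differ, and let $e_\sigma=\prod_{i\in\cI_1}e_{i\sigma(i)}$. Expanding $\prod_i\sum_je_{ij}=1$ gives $\sum_\sigma e_\sigma=1$. Fix $\sigma$ with $e_\sigma\neq0$. For $i\in\cI_1$, $p\in X_i$ and $q\in Y_{\sigma(i)}$, define $w^i_{pq}=e_\sigma(F_{pq}+1/|X_i|)$. By~\eqref{eq-F},
\[
e_\sigma\alpha(\chi_p)(y)=w^i_{p,y_{\sigma(i)}},
\]
so these elements are projections. The rows and columns of $w^i$ have sum $e_\sigma$.

Define $w^0_{x_0y_0}=e_\sigma\prod_{i\notin\cI_1}\alpha(\chi_{x_i})(y)$. This is a projection, and by~\eqref{eq-F} it depends only on $x_0$ and $y_0$. We now have~\eqref{eq-split} and the stated commutation. Summing~\eqref{eq-split} over $x$, or over $y$, shows that $w^0$ is a magic unitary.
\end{proof}

\subsection{Quantum Automorphism Groups of Products}

We now put the graphs back on the blocks. In the Cartesian case, the only factor with two vertices is $K_2$. In the direct case, the factors are connected, nonbipartite and thin. So the only one with two vertices is the graph $\Lambda$ consisting of an edge $\{0,1\}$ and a loop at $0$.

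\begin{lem}\label{lem-blocks}
In Theorem~\ref{thm-qrect}, suppose that $u$ is also a quantum isomorphism from $G$ to $H$, where both graphs belong to the Cartesian case or both to the direct case, and they are products over $X$ and $Y$. Then $w^0$ and the $w^i$ are quantum isomorphisms between the corresponding factors. In the direct case, $w^0$ is a sum of coordinate permutations of $\Lambda^m$ multiplied by central projections.
\end{lem}

\begin{proof}
Treat $X_0$ as one coordinate, and put $\sigma(0)=0$. Suppose that $q,q'\in Y_{\sigma(i)}$ are adjacent and $p,p'\in X_i$ are not. Extend $(q,q')$ to an edge $(y,y')$ of $H$. Then
\[
w^i_{pq}w^i_{p'q'}=e_\sigma\sum_{x_i=p,\;x'_i=p'}u_{xy}u_{x'y'}.
\]
In the Cartesian case with $p=p'$, the left side is zero because $q\ne q'$. In all other cases every pair $(x,x')$ in the sum is nonadjacent, so the right side is zero. The same holds with $G$ and $H$ exchanged, and Lemma~\ref{lem-corr} gives the first statement.

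In $\Lambda^m$, a vertex $x$ with $|x|$ ones has $2^{m-|x|}$ neighbors. Since the kernels $AJ$ correspond, $w^0_{xy}=0$ unless $|x|=|y|$. Let $\varepsilon_i$ be the unit vectors. Then the elements $t_{ij}=w^0_{\varepsilon_i\varepsilon_j}$ form a magic unitary.

By~\eqref{eq-F}, the function $y\mapsto\sum_{x_i=1}w^0_{xy}$ is additive. It is $0$ at the origin and $t_{ij}$ at $\varepsilon_j$, so it equals $\sum_jy_jt_{ij}$. These functions commute for different $i$. Evaluating at $\varepsilon_j+\varepsilon_{j'}$ gives $[t_{ij},t_{i'j'}]+[t_{ij'},t_{i'j}]=0$ for $i\ne i'$ and $j\ne j'$. The calculation~\eqref{eq-corner}, with $a=e=t_{ij}$, shows that the $t_{ij}$ commute. They also commute with the other $w^i$, so they are central. The projections $\prod_it_{i\tau(i)}$, for $\tau\in\fS_m$, give the required sum.
\end{proof}

\begin{thm}\label{thm-main}
\emph{(Quantum Isomorphisms of Products)}
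Let $\ast$ be the Cartesian product and $G,H$ connected, or let $\ast$ be the direct product and $G,H$ connected, nonbipartite and thin. Write their prime factorizations as
\[
G=Q\ast P_1\ast\cdots\ast P_r,\qquad H=Q'\ast P'_1\ast\cdots\ast P'_s,
\]
where $Q$ and $Q'$ are the products of the $m$ and $m'$ prime factors that have two vertices. If $(m,r)\ne(m',s)$, then $\cO(G,H)=0$. Otherwise $Q=Q'$ and
\begin{equation}\label{eq-main}
\cO(G,H)\cong\bigoplus_{\sigma\in\fS_r}\cO(Q,Q)\otimes\cO(P_1,P'_{\sigma(1)})\otimes\cdots\otimes\cO(P_r,P'_{\sigma(r)}).
\end{equation}
The $\sigma$-component of $u_{xy}$ is $w^0_{x_0y_0}\otimes w^1_{x_1y_{\sigma(1)}}\otimes\cdots\otimes w^r_{x_ry_{\sigma(r)}}$, where the $w^i$ are the generating matrices. Moreover, $\Qut(Q)$ is $O_m^{-1}$ for the Cartesian product and $\fS_m$ for the direct product.
\end{thm}

\begin{proof}
The case of a single vertex is trivial. Suppose that $\cO(G,H)\ne0$, and let $u$ be its generating matrix. By Lemmas~\ref{lem-corr} and~\ref{lem-phi} and Theorem~\ref{thm-rect}, $u$ intertwines the Hamming graphs of the two prime factorizations. So Theorem~\ref{thm-qrect} and Lemma~\ref{lem-blocks} apply. Some $e_\sigma$ is nonzero, which gives $r=s$ and $m=m'$.

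Conversely, if $(m,r)=(m',s)$, the stated formula for $u_{xy}$ defines a quantum isomorphism in each nonzero summand of~\eqref{eq-main}. So both sides vanish if $\cO(G,H)=0$. Otherwise we get a homomorphism $\Psi$ from the left side to the right side. The commuting matrices in~\eqref{eq-split} define a homomorphism from each summand to $e_\sigma\cO(G,H)$. The sum of these maps is a left inverse of $\Psi$, so $\Psi$ is injective.

Let $p$ be a vertex of $P_i$ and $q$ a vertex of $P'_j$, where both graphs have $n$ vertices. By~\eqref{eq-sym}, the $\sigma$-component of $\Psi(F_{pq})$ is $w^i_{pq}-1/n$ if $\sigma(i)=j$, and is $0$ otherwise. By~\eqref{eq-e}, $\Psi(e_\sigma)$ is then the identity of the summand $\sigma$. The generators of that summand are sums of the elements $\Psi(e_\sigma u_{xy})$, so $\Psi$ is onto.

The last statement is the theorem of~\cite{bbc} for $K_2^m$, and follows from Lemma~\ref{lem-blocks} for $\Lambda^m$.
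\end{proof}

\begin{dfn}\label{dfn-exp}
Let $w$ be the generating matrix of $\cO(P,P)$. The \emph{exponentiation group} $\Qut(P)^{\fS_k}$ is the algebra $\bigoplus_{\sigma\in\fS_k}\cO(P,P)^{\otimes k}$ with the generating magic unitary whose $(x,y)$-entry has $\sigma$-component $\bigotimes_iw_{x_iy_{\sigma(i)}}$.
\end{dfn}

This is the wreath product of $\Qut(P)$ by $\fS_k$ in its product action. If $P$ has no quantum symmetry, it is the group $\aut(P)^{\fS_k}$ used in~\cite{li}. The coproduct is determined by the generating matrix, so taking $G=H$ in Theorem~\ref{thm-main} proves~\eqref{eq-intro}.

\begin{cor}\label{cor-coprime}
Under the hypotheses of Theorem~\ref{thm-main}, the natural map
\[
\cO(G\ast H,G\ast H)\to\cO(G,G)\otimes\cO(H,H)
\]
is an isomorphism if and only if no prime factor of $G$ is quantum isomorphic to a prime factor of $H$.
\end{cor}

\begin{proof}
Apply~\eqref{eq-main} to $G\ast H$, $G$ and $H$. If the condition holds, then every $\sigma$ with a nonzero summand preserves the two sets of factors, and all factors with two vertices belong to the same set. So the two sides agree.

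If two factors with at least three vertices violate the condition, their transposition has a nonzero summand, which the map sends to zero. If both graphs have a factor with two vertices, exchanging these factors gives a character that does not factor through the map.
\end{proof}

\begin{cor}\label{cor-nosym}
A connected graph has no quantum symmetry if and only if its Cartesian prime factors satisfy three conditions: $K_2$ occurs at most once, no factor has quantum symmetry, and any two quantum isomorphic factors are isomorphic.
\end{cor}

\begin{proof}
The algebra of $O_m^{-1}$ is commutative only for $m\le1$. A nonzero commutative algebra $\cO(P,P')$ has a character, so $P\cong P'$. Hence the summands of the identity and of the transpositions in~\eqref{eq-main} show that the conditions are necessary. If the conditions hold, every summand is commutative.
\end{proof}

\subsection{Prime Graphs up to Quantum Isomorphism}

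For unique factorization we can drop the assumption of thinness, just as in the classical theory~\cite{mck,hik}.

\begin{thm}\label{thm-uf}
\emph{(Unique Factorization)}
Let $G$ and $H$ be connected graphs under the Cartesian or the strong product, or connected nonbipartite graphs under the direct product. Then $G$ and $H$ are quantum isomorphic if and only if their prime factors can be matched in quantum isomorphic pairs.
\end{thm}

\begin{proof}
Given a matching, take the tensor product of the quantum isomorphisms. The converse follows from Theorem~\ref{thm-main}, except for direct products with twins.

In that case, let $\bar G$ be the thin graph whose vertices are the twin classes of $G$, and let $\nu$ give the sizes of the classes. We first show that $G$ and $H$ are quantum isomorphic exactly when there is a quantum isomorphism $\bar u$ from $\bar G$ to $\bar H$ that \emph{preserves weights}, meaning that $\bar u_{\xi\eta}=0$ unless $\nu(\xi)=\nu'(\eta)$.

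The vertices $y,z$ are twins when $A^2(y,z)=A^2(y,y)=A^2(z,z)$. So a quantum isomorphism $u$ intertwines the twin relations, and $u_{xy}=0$ unless the classes of $x$ and $y$ have equal sizes. For classes $\xi,\eta$ it follows that
\[
\bar u_{\xi\eta}=\sum_{x'\in\xi}u_{x'y}=\sum_{y'\in\eta}u_{xy'}\qquad(x\in\xi,\ y\in\eta)
\]
is well defined. It is a quantum isomorphism by Lemma~\ref{lem-corr}, and it preserves weights. Conversely, given $\bar u$, number the vertices in each class and put $u_{(\xi,a),(\eta,b)}=\delta_{ab}\bar u_{\xi\eta}$.

If $\bar G$ is a single vertex, this already gives $G\cong H$. Otherwise, append the kernel $\log\nu(y)+\log\nu(z)$ to $\Phi(\bar G)$ and take the finest rectangle of Theorem~\ref{thm-rect}. Over this rectangle we have $\bar G=\prod\bar G_i$ and $\nu=g\prod\nu_i$, where each $\nu_i$ takes positive integer values with greatest common divisor $1$. The constant $g$ is then the greatest common divisor of the values of $\nu$.

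Let $G_i$ have twin quotient $\bar G_i$ and class sizes $\nu_i$, and let $K_g^\circ$ be the complete graph with all loops. Then $G\cong K_g^\circ\times\prod G_i$. Each $G_i$ is prime: since the rectangle is finest, any factorization of $G_i$ has a factor $K_h^\circ$, and $h$ divides all values of $\nu_i$. By McKenzie's uniqueness theorem~\cite{mck}, the prime factors of $G$ are the $G_i$ together with the graphs $K_p^\circ$ for the prime factors $p$ of $g$.

Do the same for $H$. The weights $\nu$ and $\nu'$ take the same values, so $g=g'$. The appended kernels correspond under $\bar u$, so Theorems~\ref{thm-rect} and~\ref{thm-qrect} and Lemma~\ref{lem-blocks} apply. After multiplying by a nonzero central projection, $\bar u$ is a product of commuting quantum isomorphisms $w^i$ from $\bar G_i$ to $\bar H_{\sigma(i)}$, where $\sigma$ is now a bijection of all the coordinates.

Let $h_i$ and $h'_j$ be $\log\nu_i$ and $\log\nu'_j$ with their means subtracted. Comparing components of level one in $\alpha(\log\nu)=\log\nu'$ gives
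\[
\sum_ph_i(p)w^i_{pq}=h'_{\sigma(i)}(q).
\]
Hence $\nu_i(p)/\nu'_{\sigma(i)}(q)$ has one value on all pairs with $w^i_{pq}\ne0$. Every row and column of $w^i$ has a nonzero entry, and both weights have greatest common divisor $1$, so this value is $1$. Thus $w^i$ preserves weights, and $G_i$ is quantum isomorphic to $H_{\sigma(i)}$.
\end{proof}

\begin{rem}
In particular, a graph quantum isomorphic to a prime graph in one of these classes is prime, and the quantum isomorphism classes form a free commutative monoid. So Li's enumeration of unlabeled prime graphs~\cite{li} carries over. If $c_n$ and $b_n$ count the quantum isomorphism classes of connected graphs and of Cartesian prime graphs on $n$ vertices, then as formal Dirichlet series
\[
\sum_{n\ge1}c_nn^{-s}=\prod_{n\ge2}(1-n^{-s})^{-b_n}.
\]
\end{rem}

\begin{exa}
The Shrikhande graph $\Gamma$ is prime, and Schmidt~\cite{sch} showed that it has no quantum symmetry. Both $\Gamma$ and $K_4$ have two eigenvalues differing by $4$, so the spectral criterion of~\cite{bb} does not apply to the Doob graphs $\Gamma^a\cp K_4^b$. Formula~\eqref{eq-intro} gives
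\[
\Qut(\Gamma^a\cp K_4^b)=\aut(\Gamma)^{\fS_a}\times\Qut(K_4)^{\fS_b}.
\]
Hence a Doob graph has quantum symmetry exactly when $b\ge1$.
\end{exa}

\end{document}
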